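\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\mathrm{div}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title[Ratios of solutions to parabolic problems]
{Regularity and rigidity for ratios of solutions to parabolic problems across singular nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u,v$ be two solutions of
\[
y^a\partial_tu-\dv(y^aA\nabla u)=0,\qquad a>-1,
\]
such that $v$ vanishes on the nodal set of $u$. If $A\in C^{k,\alpha}$ and $u$ is doubling, we prove that $v/u$ is of class $C^{k+1,\alpha}$ across the whole nodal set, singular points included, and up to the characteristic manifold $\{y=0\}$. Next we prove a rigidity property of smooth parabolic operators: a single singular zero of generic type forces the ratio to be constant at that time. As a consequence, a generic sign changing heat flow on a closed manifold is determined by its nodal set up to a factor. Moreover, Marr's conjecture on zero crossings holds in dimensions two and three for all exponentially decaying signals with nonzero mean.
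\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Write $z=(x,y)\in\R^n\times[0,+\infty)$, with $n\geq1$, and $X=(z,t)$. Given $a>-1$, we are interested in pairs of solutions to
\begin{equation}\label{eq}
\begin{cases}
y^a\partial_tu-\dv\left(y^aA(z,t)\nabla u\right)=0&\text{in }\{y>0\},\\
y^aA\nabla u\cdot e_y=0&\text{on }\Sigma:=\{y=0\},
\end{cases}
\end{equation}
whose nodal sets $Z(u):=\{u=0\}\cap\{y>0\}$ satisfy
\begin{equation}\label{incl}
Z(u)\subseteq Z(v).
\end{equation}
We ask two questions: how regular is the ratio $w=v/u$, and when is it forced to be constant? Both are of interest already for $a=0$ and away from $\Sigma$.

The starting point is the work of Sire, Terracini and Vita \cite{STV1,STV2}. They showed that an odd solution of $\dv(|y|^aA\nabla u)=0$ is best studied through its ratio with a comparison solution, $y|y|^{-a}$ in the model case, and they estimated this ratio by blow-up and Liouville theorems. Estimates of this kind are \textsl{higher order boundary Harnack principles} in the sense of \cite{DS}. There, the denominator vanishes on a regular hypersurface only.

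For uniformly elliptic equations this restriction has now been removed. After the planar result of Mangoubi \cite{Man}, Logunov and Malinnikova \cite{LM1,LM2} proved that ratios of harmonic functions with the same zeros are analytic. For Lipschitz coefficients, H\"older continuity was obtained in \cite{LL}, and finer estimates in \cite{TTV1,TTV2,TTV3,Fio}. Recently Vita \cite{Vita} proved Schauder estimates across the singular set in every dimension. In the parabolic case, the results known to us \cite{BG,Kuk,AFV2} concern regular boundaries. This leaves out more than it does for elliptic equations. Indeed, nodal domains merge and disappear along the evolution, and the singular zeros where this happens cannot be removed by a perturbation.

Our first result covers these points, together with those where the nodal set meets $\Sigma$. For $X_0=(z_0,t_0)$ with $y_0\geq0$ we set
\[
Q_r(X_0)=\{|z-z_0|<r,\ y\geq0,\ t_0-r^2<t\leq t_0\},\qquad Q_r=Q_r(0).
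\]
H\"older spaces and degrees of polynomials are always the parabolic ones, so that $t$ has degree two. We fix an integer $k\geq0$ and $\alpha\in(0,1)$.

\begin{Assumption}[HA]
The matrix $A$ is symmetric, $\Lambda^{-1}\mathbb I\leq A\leq\Lambda\mathbb I$ in $Q_2$, and $\|A\|_{C^{k,\alpha}(Q_2)}\leq\Lambda$.
\end{Assumption}

\begin{Assumption}[H$u$]
For every $X\in Q_1$, the quantity $S(X,r):=\sup_{Q_r(X)}|u|$ satisfies
\[
1\leq S(X,1)<+\infty,\qquad S(X,2r)\leq D\,S(X,r)\quad\text{for }0<r\leq1/2.
\]
\end{Assumption}

\begin{Theorem}\label{schauder}
Let $a>-1$ and let $u,v$ be bounded solutions to \eqref{eq} in $Q_2$ satisfying \eqref{incl}. Assume (HA) and (H$u$). Then $v=wu$ in $Q_1$ for a unique $w\in C^{k+1,\alpha}(Q_1)$, and
\[
\|w\|_{C^{k+1,\alpha}(Q_1)}\leq C\|v\|_{L^\infty(Q_2)},
\]
where $C$ depends only on $n$, $a$, $k$, $\alpha$, $\Lambda$ and $D$.
\end{Theorem}

Thus the ratio is as regular as the solutions themselves, whatever the vanishing order of $u$. The choice $u\equiv1$ shows that this is optimal. If $Z(u)=Z(v)$ and both functions satisfy (H$u$), exchanging their roles bounds $|w|$ from below in $Q_1$. This is a Harnack inequality for the ratio with no waiting time.

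\begin{remark}
Away from $\Sigma$, and for Lipschitz coefficients, the doubling condition holds locally unless $u$ vanishes identically on a time slice \cite{EFV}. Some condition of this kind is needed. For $a=0$, two heat kernels with distinct poles on $\Sigma\cap\{|z|>2\}$ at time $-1/2$ have the same zero set in $Q_2$, and their ratio is in general unbounded in $Q_1$.
\end{remark}

\begin{remark}
Theorem \ref{schauder} applies to the odd solutions of \cite{STV2}. Let $a<1$ and $A=\mathrm{diag}(\tilde A(z),1)$. If $u,v$ are stationary odd solutions, then $u/y^{1-a}$ and $v/y^{1-a}$ solve \eqref{eq} with exponent $2-a$, by \cite[Section 2]{STV2}. Hence $v/u$ is of class $C^{k+1,\alpha}$ up to $\Sigma$ whenever \eqref{incl} holds and $u/y^{1-a}$ satisfies (H$u$).
\end{remark}

We turn to the second question. Let $\Omega\subset\R^d$ be open and connected, $d\geq1$, and let
\[
L=\partial_t-\sum_{i,j}a_{ij}\partial_{ij}-\sum_ib_i\partial_i-b_0 ,
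\]
with $(a_{ij})$ symmetric and positive definite. In this part coefficients and solutions are smooth in $\Omega\times(t_0-\delta,t_0]$. A point $X_0=(x_0,t_0)$ is a \textsl{singular zero} of a solution $u$ if $u(X_0)=0$ and $\nabla u(X_0)=0$. If moreover $\partial_tu(X_0)\neq0$, we call \textsl{type} of $X_0$ the vector $\lambda$ of the eigenvalues of the matrix $(a_{ij})D^2u/\partial_tu$ at $X_0$. By the equation, it belongs to
\[
\mathcal H_d=\{\lambda\in\R^d:\lambda_1+\dots+\lambda_d=1\}.
\]

\begin{Theorem}\label{rigidity}
For every $d\geq1$ there is a set $\cE_d\subset\mathcal H_d$, which is a countable union of proper algebraic subsets, with the following property. Let $Lu=Lv=0$, and let $X_0$ be a singular zero of $u$. Assume that either

$1)$ $\partial_tu(X_0)\neq0$ and the type of $X_0$ does not belong to $\cE_d$; or

$2)$ $d=1$ and $u(\cdot,t_0)\not\equiv0$.

\noindent Suppose that, for a sequence of times $t_j<t_0$ with $t_j\to t_0$, the function $v(\cdot,t_j)$ vanishes at the zeros of $u(\cdot,t_j)$ in a fixed neighbourhood of $x_0$. Then there is $c\in\R$ such that $v-cu$ vanishes to infinite order at $X_0$, and
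\[
v(\cdot,t_0)=c\,u(\cdot,t_0)\qquad\text{in }\Omega.
\]
The round type $(1/d,\dots,1/d)$ does not belong to $\cE_d$ if $d\leq3$. For every type in $\cE_d$ the conclusion fails for some pair of solutions to the heat equation.
\end{Theorem}

The elliptic analogue is false for every quadratic singularity: if $P=\sum_i\lambda_ix_i^2$ is harmonic, so is $x_1\cdots x_dP$. In the parabolic case, rigid singular zeros occur along typical evolutions.

\begin{Corollary}\label{generic}
Let $M$ be a closed connected smooth Riemannian manifold. There is a dense $G_\delta$ set $\mathcal G\subset C(M)$ with the following property. If $f\in\mathcal G$ changes sign, $g\in C(M)$, and $e^{t\Delta}g$ vanishes at the zeros of $e^{t\Delta}f$ in $M\times(0,+\infty)$, then $g$ is a constant multiple of $f$. If $M$ is a circle, one can take $\mathcal G=\{f:\int_Mf\neq0\}$.
\end{Corollary}

Questions of this kind have a history in the theory of vision. The edges of an image $f$ at scale $\sqrt t$ are the zeros of $\Delta e^{t\Delta}f$, and \textsl{Marr's conjecture} \cite{Marr} asserts that the edges at all scales determine the image up to a factor. Polynomial signals were studied in \cite{YP,HM}, and Meyer \cite{Mey} found counterexamples without decay at infinity. Allen and Kon \cite{AK} proved the conjecture in dimension one for exponentially decaying signals. In higher dimensions they reduced it to an algebraic condition on the nodal sets of derivatives of the Gaussian. To our knowledge the following result is new for $d=2,3$. It covers in particular every nonzero nonnegative image with compact support.

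\begin{Corollary}\label{marr}
Let $d\leq3$ and let $e^{\delta|x|}f,\ e^{\delta|x|}g\in L^1(\R^d)$ for some $\delta>0$, with $\int f\neq0$. Suppose that $\Delta e^{t_j\Delta}g$ vanishes at the zeros of $\Delta e^{t_j\Delta}f$ for a sequence $t_j\to+\infty$. Then $g$ is a constant multiple of $f$.
\end{Corollary}

\begin{remark}
We do not settle Marr's conjecture for signals with zero mean, nor for $d\geq4$. The exceptional set is a real obstruction to the method: $\cE_2$ contains a type with positive entries and $\cE_4$ contains the round type (Remark \ref{examples}).
\end{remark}

Both theorems rest on Liouville type theorems for polynomial solutions. The first is a parabolic and weighted version of the division lemmas of Brelot--Choquet \cite{BC} and Murdoch \cite{Mur}. The second says that a generic caloric paraboloid divides no caloric polynomial of higher degree. The blow-up of the excess in Section \ref{sec:holder} follows Vita \cite{Vita}, in the spirit of \cite{Sim}. Compactness of the remainders is obtained in \cite{Vita} through polyharmonic replacements. Here we show instead that the remainders approach a fixed finite dimensional space. This needs only H\"older coefficients and is insensitive to the position of $\Sigma$.

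\subsection{Proof of Corollary \ref{marr}}
Large scales and moments are used also in \cite{AK}. We observe that $t=+\infty$ can be seen as a singular zero. Let $G_t$ be the heat kernel, and set $\xi=x/(2t)$ and $\tau=-1/(4t)$. Then
\[
\Delta e^{t\Delta}f(x)=G_t(x)\,u(\xi,\tau),\qquad u(\xi,\tau):=\int_{\R^d}\Delta_\eta\big(e^{\xi\cdot\eta+\tau|\eta|^2}\big)f(\eta)\,\mathrm d\eta .
\]
The function $u$ is smooth in $\{|\xi|<\delta,\ \tau\leq0\}$, solves $\partial_\tau u=\Delta_\xi u$, and
\[
u(\xi,0)=|\xi|^2\int_{\R^d}e^{\xi\cdot\eta}f(\eta)\,\mathrm d\eta .
\]
As $\int f\neq0$, the origin is a singular zero of round type. Define $v$ from $g$ in the same way. Theorem \ref{rigidity}, with the times $\tau_j=-1/(4t_j)$, gives $c$ such that $\int e^{\xi\cdot\eta}(g-cf)\,\mathrm d\eta=0$ for $|\xi|<\delta$. By analytic continuation the Fourier transform of $g-cf$ vanishes. \qed

\subsection*{\sl Notations.}
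The following symbols are used in all sections.

\medskip
\begin{tabular}{ll}
$|X|=|z|+|t|^{1/2}$ & parabolic norm\\
$r\circ X=(rz,r^2t)$ & parabolic dilation\\
$\cP_m$ & real polynomials in $(z,t)$ of degree at most $m$\\
$\sigma=k+1+\alpha$ & order of regularity of the ratio\\
$N=\log_2D$ & growth exponent of the denominator\\
$\|h\|^*_{j,\alpha;Q_r(X)}$ & $C^{j,\alpha}$ norm of $h(X+r\circ\,\cdot\,)$ on the rescaled cylinder\\
$H=\partial_t-\Delta$ & heat operator\\
$\mathrm{He}_m$, $L_p^{(\beta)}$ & monic Hermite polynomials, Laguerre polynomials
\end{tabular}

\section{Functional setting and preliminary results}

\subsection{Energy solutions}
Let $Q=B\times I$ be one of the cylinders $Q_r(X)$. A solution in $Q$ to
\begin{equation}\label{eqF}
y^a\partial_th-\dv(y^aA\nabla h)=\dv(y^aF),\qquad y^a(A\nabla h+F)\cdot e_y=0\ \text{ on }\Sigma,
\end{equation}
is a function $h\in L^2(I;H^1(B,y^a\mathrm dz))\cap L^\infty(I;L^2(B,y^a\mathrm dz))$ such that
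\[
\int_Qy^a\left(-h\,\partial_t\phi+(A\nabla h+F)\cdot\nabla\phi\right)=0
\]
for all smooth $\phi$ vanishing near the ends of $I$ and near the curved part of $\partial B$. Problem \eqref{eq} is the case $F=0$. We use the Schauder estimates of Audrito, Fioravanti and Vita (\cite{AFV1} for $j=0$, \cite{AFV2} for $j\geq1$) in the following form.

\begin{Proposition}\label{AFV}
Let $a>-1$, $j\geq0$, and let $h$ solve \eqref{eqF} in $Q_r(X)$, with $A$ symmetric and uniformly elliptic. Then
\[
\|h\|^*_{j+1,\alpha;Q_{r/2}(X)}\leq C\bigg(\frac{\int_{Q_r(X)}y^ah^2}{\int_{Q_r(X)}y^a}\bigg)^{1/2}+Cr\|F\|^*_{j,\alpha;Q_r(X)},
\]
where $C$ depends only on $n,a,j,\alpha$, the ellipticity constants and $\|A\|^*_{j,\alpha;Q_r(X)}$.
\end{Proposition}

In those papers the cylinders are centred on $\Sigma$ and symmetric in time. The estimate holds up to the final time, because one can extend $A$ and $F$ and continue $h$ by solving a Cauchy--Dirichlet problem. As for the centre, rescale to $r=1$. If $X$ has height $y_0\geq2$, the weight $(y/y_0)^a$ is uniformly smooth and the estimate is the classical one. If $y_0<2$, one covers $Q_{1/2}(X)$ by boundedly many small cylinders, each either centred on $\Sigma$ or at a fixed distance from it.

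\subsection{Approximation by polynomials}
A solution with controlled growth is close to a polynomial at each scale, with an error which is small \textsl{relative to its size at that scale}. This is a finite scale version of the expansions of Han \cite{Han}. We prove it by dyadic freezing of the coefficients, as in \cite{Wang}.

\begin{Lemma}\label{approx}
Assume (HA). Let $\gamma\geq0$, $m=\lceil\gamma\rceil+k$, $X\in Q_1$ and $0<r\leq R\leq1$. Let $h$ solve \eqref{eq} in $Q_R(X)$, with
\[
\sup_{Q_s(X)}|h|\leq(s/r)^\gamma\qquad\text{for }r\leq s\leq R.
\]
Then there is $P\in\cP_m$ with $\sup_{Q_r(X)}|h-P|\leq C(r/R)^{k+\alpha}$, where $C$ depends only on $n,a,k,\alpha,\Lambda,\gamma$.
\end{Lemma}

\begin{proof}
All cylinders in this proof are centred at $X$. Let $A_*$ be the Taylor polynomial of $A$ of degree $k$ at $X$, so that $\|A-A_*\|^*_{0,\alpha;Q_s}\leq Cs^{k+\alpha}$. It is uniformly elliptic in $Q_{R_*}$ for some $R_*\leq1$ depending only on the data. Replacing $R$ with $R_*R$ we may assume $R\leq R_*$. We may also assume $r\leq R/16$, since otherwise $P=0$ works.

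For $16r\leq s\leq R$, let $e_s$ solve \eqref{eqF} in $Q_{s/2}$ with matrix $A_*$ and field $F=(A-A_*)\nabla h$, with zero data at the initial time and on the curved boundary. Then $h-e_s$ solves \eqref{eq} in $Q_{s/2}$ with matrix $A_*$. Proposition \ref{AFV} applied to $h$ gives
\[
s\|F\|^*_{0,\alpha;Q_{s/2}}\leq C\eta(s),\qquad \eta(s):=s^{k+\alpha}(s/r)^\gamma .
\]
By the energy estimate, the weighted mean of $e_s^2$ on $Q_{s/2}$ is at most $Cs^2\|F\|_\infty^2$. A second application of Proposition \ref{AFV} yields
\[
\sup_{Q_{s/4}}|e_s|\leq C\eta(s).
\]
Let $s_i=2^{-i}R$, and let $I$ be the last index with $s_I\geq16r$. Put $h_0=h-e_{s_0}$, and $h_i=e_{s_{i-1}}-e_{s_i}$ for $1\leq i\leq I$. Then
\[
h=\sum_{i=0}^Ih_i+e_{s_I}\qquad\text{in }Q_r .
\]
Each $h_i$ solves \eqref{eq} in $Q_{s_i/4}$ with the smooth matrix $A_*$. There, $|h_0|\leq C(R/r)^\gamma$, and $|h_i|\leq C\eta(s_i)$ for $i\geq1$. By Proposition \ref{AFV} with $j=m$, the Taylor polynomial $P_i\in\cP_m$ of $h_i$ at $X$ satisfies
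\[
\sup_{Q_r}|h_i-P_i|\leq C(r/s_i)^{m+1}\sup_{Q_{s_i/4}}|h_i| .
\]
Hence $P=\sum_iP_i$ satisfies
\[
\sup_{Q_r}|h-P|\leq C\Big(\frac rR\Big)^{m+1-\gamma}+Cr^{k+\alpha}\sum_{i=1}^I\Big(\frac r{s_i}\Big)^{m+1-\gamma-k-\alpha}+Cr^{k+\alpha}.
\]
The conclusion follows, because $m+1-\gamma>k+\alpha$.
\end{proof}

Assumption (H$u$) implies
\begin{equation}\label{growth}
S(X,s)\leq D(s/r)^NS(X,r)\qquad\text{for }X\in Q_1,\ 0<r\leq s\leq1 .
\end{equation}
Thus, for every $X\in Q_1$ and $r\leq1$, Lemma \ref{approx} provides $P\in\cP_{\lceil N\rceil+k}$ with
\begin{equation}\label{approxu}
\sup_{Q_r(X)}|u-P|\leq Cr^{k+\alpha}S(X,r).
\end{equation}
The doubling condition only looks backward in time. The next lemma also compares $u$ with its values at earlier centres.

\begin{Lemma}\label{nondeg}
Assume (HA) and (H$u$). There are $r_0\in(0,1/2]$ and $c>0$, depending only on the data, such that
\[
\sup_{Q_{r/2}(X')}|\pi u|\geq c\,S(X,r)\sup_{Q_r(X)}|\pi|
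\]
whenever $X\in Q_1$, $r\leq r_0$, $Q_{r/2}(X')\subset Q_r(X)$ and $\pi\in\cP_{k+1}$.
\end{Lemma}

\begin{proof}
Take $P$ as in \eqref{approxu}. For small $r$ we have $\sup_{Q_r(X)}|P|\geq S(X,r)/2$. After rescaling by $r$, both cylinders lie in a fixed ball of $\R^{n+2}$ and contain a ball of radius $1/8$. The degrees of $\pi$ and $P$ are bounded, and a product of nonzero polynomials is nonzero. By compactness,
\[
\sup_{Q_{r/2}(X')}|\pi P|\geq c_1\sup_{Q_r(X)}|\pi|\,\sup_{Q_r(X)}|P| .
\]
It remains to use \eqref{approxu} and to choose $r_0$ with $Cr_0^{k+\alpha}\leq c_1/4$.
\end{proof}

\section{Liouville type theorems}

This section contains the two algebraic results on which the paper rests. In the first one $A$ is a constant symmetric positive definite matrix, and we consider two settings:
\begin{itemize}
\item[(i)] $\cD=\R^d\times(-\infty,0)$, $d\geq1$, with the equation $\partial_tU=\dv(A\nabla U)$;
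\item[(ii)] $\cD=\{y>0,\ t<0\}$, with problem \eqref{eq}.
\end{itemize}

\begin{Theorem}\label{division}
Let $U\not\equiv0$ be a polynomial solution in $\cD$, and let $V$ be any real polynomial vanishing on $\{U=0\}\cap\cD$. Then $V/U$ is a polynomial.
\end{Theorem}

\begin{proof}
A triangular change of the space variables, which multiplies $y$ by a positive constant, reduces us to $A=\mathbb I$. In setting (i) we put $a=0$. In setting (ii) write $U=\sum_jy^jU_j(x,t)$. Then \eqref{eq} reads
\begin{equation}\label{rec}
U_1=0,\qquad (j+2)(j+1+a)U_{j+2}=(\partial_t-\Delta_x)U_j\quad(j\geq0).
\end{equation}
So polynomial solutions are even in $y$ and are determined by their trace on $\Sigma$.

\medskip\noindent{\bf Step 1: every nonconstant factor of $U$ changes sign in $\cD$.}
Suppose that $U=gh$, with $g$ nonconstant and $g\geq0$ in $\cD$. The set $\cD$ and the equation are invariant under dilations. Passing to the homogeneous parts of highest degree, we may therefore assume that $U,g,h$ are homogeneous, of degrees $m$, $l\geq1$ and $m-l$.

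We claim that $g\geq0$ in the whole of $\{t<0\}$. Only setting (ii) needs an argument. Homogeneity gives $g(-z,t)=(-1)^lg(z,t)$. If $l$ were odd, $g$ would be nonpositive in $\{y<0,\ t<0\}$, and so would vanish on $\Sigma$. Then $U\equiv0$ by \eqref{rec}. Hence $l$ is even and the claim follows.

By Euler's identity, $p=U(\cdot,-1)$ satisfies
\[
\mathcal Op:=\Delta p+\frac ay\partial_yp-\frac12z\cdot\nabla p=-\frac m2p .
\]
Let $\mathrm d\mu=|y|^ae^{-|z|^2/4}\mathrm dz$ on the whole space. The operator $\mathcal O$ is symmetric in $L^2(\mu)$ on polynomials in $z$ (in setting (ii), on those even in $y$). It preserves those of degree less than $m$, and on them it is triangular with eigenvalues among $0,-\frac12,\dots,-\frac{m-1}2$. Thus $p$ is orthogonal to them. In setting (ii), $p$ is also orthogonal to all polynomials odd in $y$. Since $h(\cdot,-1)$ has degree less than $m$, we obtain
\[
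0=\int p\,h(\cdot,-1)\,\mathrm d\mu=\int g(\cdot,-1)\,h(\cdot,-1)^2\,\mathrm d\mu .
\]
This is impossible, as the last integrand is nonnegative and, by homogeneity, not identically zero.

\medskip\noindent{\bf Step 2: division.}
By Step 1, $U$ has no repeated factors. It suffices to show that each irreducible factor $g$ of $U$ divides $V$. Choose a segment in the convex set $\cD$ at whose endpoints $g$ has opposite signs, and linear coordinates $(\zeta',\zeta)$ in space-time such that the segment is parallel to the $\zeta$-axis. All nearby parallel segments contain a zero of $g$, which is also a zero of $V$. If $g$ did not divide $V$, Gauss' lemma would give polynomials $p_1,p_2$ with $p_1g+p_2V=q(\zeta')\not\equiv0$. Then $q$ would vanish on an open set, a contradiction.
\end{proof}

For the second result we work with the heat operator $H$ in $\R^d\times\R$. Given $\lambda\in\mathcal H_d$, consider the caloric polynomial
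\[
P_\lambda(x,t)=t+\frac12\sum_{i=1}^d\lambda_ix_i^2
\]
and the operator
\begin{equation}\label{T}
T_\lambda R:=H(P_\lambda R)=P_\lambda HR-2\sum_{i=1}^d\lambda_ix_i\partial_iR .
\end{equation}
It maps the space of homogeneous polynomials of degree $j$ in $(x,t)$ into itself. Its determinant $\Phi_j(\lambda)$ on this space is a symmetric polynomial in $\lambda$. We define
\[
\cE_d:=\bigcup_{j\geq1}\{\lambda\in\mathcal H_d:\Phi_j(\lambda)=0\}.
\]

\begin{Theorem}\label{paraboloid}
$1)$ We have $\lambda\notin\cE_d$ if and only if the only homogeneous caloric polynomials vanishing on $\{P_\lambda=0\}\cap\{t<0\}$ are the constant multiples of $P_\lambda$.

$2)$ No $\Phi_j$ with $j\geq1$ vanishes identically on $\mathcal H_d$.

$3)$ If $d\leq3$, then $(1/d,\dots,1/d)\notin\cE_d$.
\end{Theorem}

\begin{proof}
Point 1) follows from Theorem \ref{division} and \eqref{T}. For point 2), write $x=(x_1,x')$ and let
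\[
\lambda(\varepsilon)=(1-(d-1)\varepsilon,\varepsilon,\dots,\varepsilon),\qquad T_{\lambda(\varepsilon)}=T_0+\varepsilon T_1,\qquad P_0=t+x_1^2/2 .
\]
We use the following fact: if $C_i(x',t)$ are finitely many caloric polynomials, then
\begin{equation}\label{indep}
\sum_ix_1^i\,C_i(x',-x_1^2/2)\equiv0\quad\Longrightarrow\quad C_i\equiv0\ \text{ for all }i.
\end{equation}
Indeed, let $i$ be the first index with $C_i\not\equiv0$. Dividing by $x_1^i$ and setting $x_1=0$ we find $C_i(\cdot,0)\equiv0$. But a caloric polynomial is determined by its values at $t=0$.

Let $h_i(x_1,t)=(-2t)^{i/2}\mathrm{He}_i(x_1/\sqrt{-2t})$ be the caloric polynomial equal to $x_1^i$ at $t=0$. Every caloric polynomial has the form $W=\sum_ih_i(x_1,t)W_i(x',t)$ with $W_i$ caloric, and
\begin{equation}\label{restr}
W(x,-x_1^2/2)=\sum_i\mathrm{He}_i(1)\,x_1^i\,W_i(x',-x_1^2/2).
\end{equation}
By Lemma \ref{hermite}, $\mathrm{He}_i(1)=0$ if and only if $i=2$.

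\medskip\noindent{\bf Step 1: the kernel of $T_0$.}
If $T_0R=0$, then $W=P_0R$ is caloric and vanishes for $t=-x_1^2/2$. By \eqref{indep} and \eqref{restr}, $W=h_2W_2=2P_0W_2$. Hence $R$ is caloric and independent of $x_1$. For $d=1$ this means that $R$ is constant, so $\cE_1=\emptyset$.

\medskip\noindent{\bf Step 2: the kernel does not survive the perturbation.}
Let $d\geq2$ and $j\geq1$, and suppose that $\Phi_j(\lambda(\varepsilon))=0$ for all $\varepsilon$. Take $R_\varepsilon$ homogeneous of degree $j$ and of unit norm, with $(T_0+\varepsilon T_1)R_\varepsilon=0$. Along a sequence $\varepsilon\to0$ we have $R_\varepsilon\to R\neq0$, and $T_0R=0$. Moreover $T_1R_\varepsilon$ lies in the range of $T_0$, which is closed. So $T_1R=H(P_0R')$ for some polynomial $R'$.

By Step 1, \eqref{T} and Euler's identity,
\[
T_1R=-2x'\cdot\nabla_{x'}R=-2(jR-2t\partial_tR)=-H(2jtR-2t^2\partial_tR).
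\]
Therefore $W=P_0R'+2jtR-2t^2\partial_tR$ is caloric. Restricting to $t=-x_1^2/2$ and using \eqref{restr}, we get
\[
\sum_i\mathrm{He}_i(1)\,x_1^iW_i+jx_1^2R+\frac12x_1^4\,\partial_tR=0\qquad\text{for }t=-x_1^2/2 .
\]
The polynomials $W_i$, $R$ and $\partial_tR$ are caloric and independent of $x_1$, so \eqref{indep} applies. Since $\mathrm{He}_2(1)=0$, the coefficient of $x_1^2$ is $jR$. Thus $R=0$, a contradiction. This proves point 2).

\medskip\noindent{\bf Step 3: the round type.}
Let $d\in\{2,3\}$. A homogeneous caloric polynomial of degree $m$ can be written as
\begin{equation}\label{lag}
\sum_{2p+l=m}Y_l(x)\,(-t)^pL_p^{(l+d/2-1)}\Big(\frac{|x|^2}{-4t}\Big),
\end{equation}
with $Y_l$ harmonic and homogeneous of degree $l$. The round paraboloid is the set where $|x|^2/(-4t)=d/2$. If \eqref{lag} vanishes there, so does each term, by the orthogonality of spherical harmonics. By Lemma \ref{laguerre}, only the term with $(p,l)=(1,0)$ can be present, and it is a multiple of $P_\lambda$. We conclude by point 1).
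\end{proof}

\begin{remark}\label{examples}
For $d=2$, a direct computation shows that $T_\lambda$ is singular on the span of $x_1t$, $x_1^3$, $x_1x_2^2$ when $2\lambda_1^2-4\lambda_1+1=0$. Hence $(1-2^{-1/2},2^{-1/2})\in\cE_2$. For $d=4$ we have $L_2^{(2)}(2)=0$, so the term $(p,l)=(2,1)$ in \eqref{lag} shows that the round type belongs to $\cE_4$.
\end{remark}

\section{Local uniform bounds in H\"older spaces for the ratio}\label{sec:holder}

In this section we prove Theorem \ref{schauder}. We call $(A,u,v)$ admissible if it satisfies the hypotheses of that theorem and $\|v\|_{L^\infty(Q_2)}\leq1$. Constants depend only on $n,a,k,\alpha,\Lambda,D$ and on the parameters shown as subscripts.

\subsection{Decay of the excess}
For $X\in Q_1$ and $r\leq r_0$, define
\[
E(X,r)=\frac1{S(X,r)}\min_{\pi\in\cP_{k+1}}\sup_{Q_r(X)}|v-\pi u| ,
\]
and let $\pi_{X,r}$ be a minimizer. Its coefficients are always those of the expansion about $X$. Comparing with $\pi=0$, and using \eqref{growth} and Lemma \ref{nondeg}, we find
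\begin{equation}\label{crude}
E(X,r)+\sup_{Q_r(X)}|\pi_{X,r}|\leq Cr^{-N}.
\end{equation}

\begin{Lemma}\label{fits}
Suppose that $E(X,s)\leq Ms^\sigma$ for all $s\in[r,r_0]$. Then, for such $s$, the coefficients of degree $l$ of $\pi_{X,s}-\pi_{X,r}$ are bounded by $CMs^{\sigma-l}$, and
\begin{equation}\label{rem}
\sup_{Q_s(X)}|v-\pi_{X,r}u|\leq CMs^\sigma S(X,s).
\end{equation}
\end{Lemma}

\begin{proof}
Let $r\leq s'\leq s''\leq\min\{2s',r_0\}$. By doubling,
\[
|(\pi_{X,s''}-\pi_{X,s'})u|\leq CM(s')^\sigma S(X,s')\qquad\text{in }Q_{s'}(X).
\]
By Lemma \ref{nondeg}, the coefficients of degree $l$ of $\pi_{X,s''}-\pi_{X,s'}$ are bounded by $CM(s')^{\sigma-l}$. As $\sigma-l\geq\alpha$, summing over dyadic scales gives the first claim. It implies $|\pi_{X,s}-\pi_{X,r}|\leq CMs^\sigma$ in $Q_s(X)$, and hence \eqref{rem}.
\end{proof}

\begin{Proposition}\label{decay}
There is $C$ such that $E(X,r)\leq Cr^\sigma$ for all admissible triples, all $X\in Q_1$ and all $r\leq r_0$.
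\end{Proposition}

\begin{proof}
Let $\Theta(\delta)$ be the supremum of $r^{-\sigma}E(X,r)$ over all admissible triples, $X\in Q_1$ and $r\in[\delta,r_0]$. It is finite by \eqref{crude}. Suppose that $\Theta(\delta)\to+\infty$ as $\delta\to0$.

\medskip\noindent{\bf Step 1: blow-ups.}
Choose $(A_j,u_j,v_j)$, $X_j$ and $r_j\geq1/j$ such that $M_j:=r_j^{-\sigma}E(X_j,r_j)\geq\Theta(1/j)/2$. Then $M_j\to+\infty$, hence $r_j\to0$, and
\[
E(X_j,s)\leq2M_js^\sigma\qquad\text{for }r_j\leq s\leq r_0 .
\]
Write $\pi_j=\pi_{X_j,r_j}$ and $S_j=S(X_j,r_j)$, and define
\[
U_j(Y)=\frac{u_j(X_j+r_j\circ Y)}{S_j},\qquad V_j(Y)=\frac{(v_j-\pi_ju_j)(X_j+r_j\circ Y)}{M_jr_j^\sigma S_j}.
\]
Let $y_j$ be the height of $X_j$. Up to a subsequence, $b_j:=y_j/r_j\to b\in[0,+\infty]$. Let
\[
K_j^\rho=\{|z|<\rho,\ y\geq-b_j,\ -\rho^2<t\leq0\},
\]
and let $K^\rho$ be the same set with $b$ in place of $b_j$. By \eqref{growth} and \eqref{rem}, for fixed $\rho\geq1$ and large $j$,
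\begin{equation}\label{bounds}
\sup_{K_j^1}|U_j|=1,\qquad\sup_{K_j^\rho}|U_j|\leq D\rho^N,\qquad\sup_{K_j^\rho}|V_j|\leq C\rho^\sigma\sup_{K_j^\rho}|U_j| .
\end{equation}
The minimality of $\pi_j$ gives
\begin{equation}\label{minimal}
\sup_{K_j^1}|V_j-\pi U_j|\geq1\qquad\text{for every }\pi\in\cP_{k+1}.
\end{equation}

\medskip\noindent{\bf Step 2: convergence to polynomials.}
Fix $\delta\in(0,r_0]$. By \eqref{crude} at scale $\delta$ and Lemma \ref{fits}, the coefficients of $\pi_j$ are bounded by $C_\delta+CM_j\delta^\alpha$ for large $j$. Since $\delta$ is arbitrary and $M_j\to+\infty$, they are $o(M_j)$. Hence there is a sequence $\varepsilon_j\to0$, which we take larger than $r_j^{k+\alpha}$, such that $c_j=\pi_j(X_j)$ satisfies
\begin{equation}\label{slope}
\sup_{Q_s(X_j)}|\pi_j-c_j|\leq\varepsilon_jM_js\qquad\text{for }s\leq r_0 .
\end{equation}
We split the remainder as
\begin{equation}\label{split}
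v_j-\pi_ju_j=(v_j-c_ju_j)-(\pi_j-c_j)u_j .
\end{equation}
The first term on the right is a solution to \eqref{eq}. This is the source of the gain of one derivative. By \eqref{rem}, \eqref{slope} and \eqref{growth}, for $r_j\leq s\leq r_0$,
\[
\sup_{Q_s(X_j)}|v_j-c_ju_j|\leq CM_js\,(s^{k+\alpha}+\varepsilon_j)S(X_j,s)\leq C\varepsilon_jM_jr_jS_j\Big(\frac s{r_j}\Big)^{N+\sigma}.
\]
Apply Lemma \ref{approx} with $\gamma=N+\sigma$, $r=\rho r_j$ and $R=r_0$. It shows that, in $Q_{\rho r_j}(X_j)$, the function $v_j-c_ju_j$ differs from a polynomial by at most
\[
C_\rho\,\varepsilon_jM_jr_jS_j\,r_j^{k+\alpha}=C_\rho\,\varepsilon_jM_jr_j^\sigma S_j .
\]
The same holds for the second term in \eqref{split}, by \eqref{slope} and \eqref{approxu}. The degrees of these polynomials are bounded independently of $j$ and $\rho$.

Thus there is $m$ such that, for each $\rho\geq1$, the distances of $U_j$ and $V_j$ from $\cP_m$ in $L^\infty(K_j^\rho)$ tend to zero. By \eqref{bounds} the approximating polynomials are bounded. Along a diagonal subsequence we obtain $U,V\in\cP_m$ with
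\begin{equation}\label{conv}
\sup_{K_j^\rho}\left(|U_j-U|+|V_j-V|\right)\to0\qquad\text{for every }\rho\geq1 .
\end{equation}
By \eqref{bounds}, $U\not\equiv0$ and $\sup_{K^\rho}|V|\leq C\rho^\sigma\sup_{K^\rho}|U|$. Letting $\rho\to+\infty$, we get
\begin{equation}\label{degree}
\deg V\leq\deg U+k+1 .
\end{equation}

\medskip\noindent{\bf Step 3: the limiting problem.}
Up to a subsequence, the rescaled matrices converge locally uniformly to a constant matrix. By Proposition \ref{AFV} the $U_j$ are bounded in $C^{1,\alpha}(K_j^\rho)$, so that $\sup_{K_j^\rho}|\nabla U_j-\nabla U|\to0$. The normalized weights
\[
\Big(\frac{y+b_j}{1+b_j}\Big)^a\chi_{\{y>-b_j\}}
\]
converge in $L^1_{\rm loc}$, because $a>-1$. The limit is $1$ if $b=+\infty$, and the same expression with $b$ in place of $b_j$ otherwise. We can therefore pass to the limit in the weak formulation. So $U$ is a solution in $\cD=\{y>-b,\ t<0\}$. We are in setting (i) if $b=+\infty$ and, after a translation, in setting (ii) otherwise.

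Let $Y\in\cD$ be a zero of $U$. By the strong maximum principle, the nonzero polynomial $U$ takes both signs in every ball about $Y$. Hence $Y$ is a limit of zeros of $U_j$. At those points $V_j=0$, by \eqref{incl}. Therefore $V(Y)=0$.

\medskip\noindent{\bf Step 4: conclusion.}
By Theorem \ref{division} and \eqref{degree}, $V=\pi U$ with $\pi\in\cP_{k+1}$. Then \eqref{conv} gives $\sup_{K_j^1}|V_j-\pi U_j|\to0$, against \eqref{minimal}.
\end{proof}

\subsection{Proof of Theorem \ref{schauder}}
We may assume that the triple is admissible. By Proposition \ref{decay}, Lemma \ref{fits} and \eqref{crude}, the polynomials $\pi_{X,r}$ converge as $r\to0$ to some $\pi_X\in\cP_{k+1}$. Its coefficients are bounded by $C$, and
\begin{equation}\label{limit}
\sup_{Q_s(X)}|v-\pi_Xu|\leq Cs^\sigma S(X,s)\qquad\text{for }X\in Q_1,\ s\leq r_0 .
\end{equation}
Set $w(X)=\pi_X(X)$. Letting $s\to0$ in \eqref{limit} gives $v=wu$ in $Q_1$.

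Let $X,X'\in Q_1$, with $t'\leq t$ and $0<r:=|X-X'|\leq r_0/2$. Then $Q_r(X')\subset Q_{2r}(X)$, and \eqref{limit} at the two points gives
\[
\sup_{Q_r(X')}|(\pi_X-\pi_{X'})u|\leq Cr^\sigma S(X,2r).
\]
By Lemma \ref{nondeg}, $|\pi_X-\pi_{X'}|\leq Cr^\sigma$ in $Q_{2r}(X)$. This cylinder contains both points. Hence
\[
|w(X')-\pi_X(X')|+|w(X)-\pi_{X'}(X)|\leq C|X-X'|^{k+1+\alpha}.
\]
For $|X-X'|>r_0/2$ the same bound follows from the bound on the coefficients. So $w$ has uniform Taylor expansions of order $k+1+\alpha$ at all points of $Q_1$, which is the usual characterization of $C^{k+1,\alpha}(Q_1)$. Finally, $\{u\neq0\}$ is dense in $Q_1$ by (H$u$), so $w$ is unique. \qed

\section{Rigidity at singular zeros}

We use the strong unique continuation theorem of \cite{AV,Fer}: if $Lh=0$ in $\Omega\times(t_0-\delta,t_0]$ and $h$ vanishes to infinite order at $(x_0,t_0)$, then $h(\cdot,t_0)\equiv0$ in $\Omega$.

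\subsection{Proof of Theorem \ref{rigidity}}
The structure of $\cE_d$ and the statement on the round type are points 2) and 3) of Theorem \ref{paraboloid}. If $\lambda\in\cE_d$, take $R\neq0$ homogeneous of positive degree with $T_\lambda R=0$. Then $u=P_\lambda$ and $v=P_\lambda R$ violate the conclusion.

For the main statement, an affine change of variables gives $X_0=0$ and $a_{ij}(0)=\delta_{ij}$. It does not change the type. Let $h$ be a solution which does not vanish to infinite order at $0$, and let $[h]$ be the first nonzero homogeneous term of its Taylor series, of degree $m$ say. Then $r^{-m}h(r\circ\,\cdot\,)\to[h]$ smoothly on compact subsets of $\{t\leq0\}$ as $r\to0$. In particular $[h]$ is caloric.

In case 1), after a rotation, $[u]$ is a multiple of $P_\lambda$ with $\lambda\notin\cE_d$. In case 2), $u$ has finite order $m\geq2$ by unique continuation, and $[u]$ is a multiple of $h_m$. In both cases the spatial gradient of $[u](\cdot,-1)$ does not vanish at its zeros.

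We claim that, for every $c\in\R$, either $h=v-cu$ vanishes to infinite order at $0$, or $[h]$ is a multiple of $[u]$. Suppose that $h$ has finite order, and let $r_j=\sqrt{-t_j}$. Each zero of $[u](\cdot,-1)$ is a limit of zeros of $u(r_j\,\cdot\,,t_j)$. These are also zeros of $h(r_j\,\cdot\,,t_j)$. So $[h](\cdot,-1)$ vanishes at the zeros of $[u](\cdot,-1)$. By homogeneity, $[h]$ vanishes on $\{[u]=0\}\cap\{t<0\}$. The claim now follows from Theorem \ref{paraboloid} in case 1), and from Lemma \ref{hermite} in case 2).

If $v$ vanishes to infinite order, take $c=0$. Otherwise $[v]=c[u]$ for some $c$. Then $v-cu$ vanishes to higher order than $u$, so by the claim it vanishes to infinite order. Unique continuation concludes the proof. \qed

\subsection{Proof of Corollary \ref{generic}}
Let $d=\dim M$, and write $u_f=e^{t\Delta}f$.

\medskip\noindent{\bf Step 1: there is a singular zero.}
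Let $f$ change sign and have nonzero mean, say positive. Then $\min_Mu_f(\cdot,t)$ is negative for small $t$ and positive for large $t$. So it is zero at some $t_0>0$, and a minimum point gives a singular zero $(x_0,t_0)$. If Theorem \ref{rigidity} applies at this point, then $u_g-cu_f$ vanishes there to infinite order for some $c$. By unique continuation and the connectedness of $M$, $e^{t_0\Delta}(g-cf)=0$. Hence $g=cf$. On the circle case 2) always applies, and the proof is complete.

\medskip\noindent{\bf Step 2: generic data have no exceptional zeros.}
For a symmetric matrix $B$ with eigenvalues $\beta=(\beta_1,\dots,\beta_d)$, let
\[
\Psi_j(B)=(\mathrm{tr}\,B)^{1+\deg\Phi_j}\,\Phi_j(\beta/\mathrm{tr}\,B),\qquad j\geq1 .
\]
This is an orthogonally invariant polynomial in $B$, and it is nonzero by Theorem \ref{paraboloid}. A singular zero at which $\Psi_j(\nabla^2u_f)\neq0$ for all $j$ falls in case 1) of Theorem \ref{rigidity}. For $j,l\geq1$, let $\mathcal B_{j,l}$ be the set of $f\in C(M)$ such that
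\begin{equation}\label{bad}
u_f=0,\qquad\nabla u_f=0,\qquad\Psi_j(\nabla^2u_f)=0
\end{equation}
at some point of $M\times[1/l,l]$. It is closed. We show that it has empty interior.

Finite sums of eigenfunctions are dense in $C^2(M)$, and $M$ is compact. So there is a space $\mathcal F$, spanned by finitely many eigenfunctions, whose elements realize every $2$-jet at every point of $M$. The semigroup acts bijectively on $\mathcal F$. Hence, for fixed $f$, the map sending $(x,t,\varphi)\in M\times(0,+\infty)\times\mathcal F$ to the $2$-jet of $u_{f+\varphi}(\cdot,t)$ at $x$ is a submersion into the jet bundle. In a local orthonormal frame, \eqref{bad} defines a finite union of submanifolds of codimension at least $d+2$. Their preimages have dimension at most $\dim\mathcal F-1$, so they project to a null set of $\mathcal F$. Thus $f+\varphi\notin\mathcal B_{j,l}$ for almost every $\varphi\in\mathcal F$.

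By Baire's theorem, $\mathcal G=\{f:\int_Mf\neq0\}\setminus\bigcup_{j,l}\mathcal B_{j,l}$ is a dense $G_\delta$ set. It has the required property by Step 1. \qed

\appendix

\section{Zeros of some special functions}

We collect here the two arithmetic facts used above. The first one is a consequence of a theorem of Schur, and was used for the same purpose in dimension one in \cite{AK}.

\begin{Lemma}\label{hermite}
Two distinct Hermite polynomials have no common nonzero root. In particular, $\mathrm{He}_i(1)=0$ only for $i=2$.
\end{Lemma}

\begin{proof}
By \cite{Sch}, the polynomials $\mathrm{He}_{2j}(x)$ with $j\geq2$, and $\mathrm{He}_{2j+1}(x)/x$ with $j\geq1$, are irreducible over $\mathbb Q$. So for $m\geq3$ the nonzero roots of $\mathrm{He}_m$ have degree $2\lfloor m/2\rfloor$ over $\mathbb Q$, while $\mathrm{He}_2=x^2-1$ has rational roots. A common nonzero root could thus occur only for consecutive indices. But consecutive orthogonal polynomials have no common root.
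\end{proof}

\begin{Lemma}\label{laguerre}
Let $d\in\{2,3\}$ and let $p,l\geq0$ be integers. If $L_p^{(l+d/2-1)}(d/2)=0$, then $(p,l)=(1,0)$.
\end{Lemma}

\begin{proof}
The value is $1$ for $p=0$, and it is $l$ for $p=1$. Let $p\geq2$. We use the formula
\[
p!\,L_p^{(\beta)}(x)=\sum_{j=0}^p\binom pj(-x)^j\prod_{i=j+1}^p(\beta+i).
\]
For $d=2$ we have $\beta=l$ and $x=1$. All the terms with $j<p$ are divisible by $l+p\geq2$, and the last one is $\pm1$. So the sum is not zero.

For $d=3$, multiply by $2^p$ and suppose that
\[
\sum_{j=0}^p\binom pj(-3)^j\prod_{i=j+1}^p(2l+2i+1)=0 .
\]
Let $q=2l+2p+1$. The terms with $j<p$ are divisible by $q$, so $q$ divides $3^p$. Therefore $3$ divides $q$, and $q-2$ is prime to $3$. The terms with $j\leq p-2$ are divisible by $q-2$, and the last two add up to $(-3)^{p-1}(pq-3)$. Hence $q-2$ divides $pq-3$, and so it divides $2p-3$. This is impossible, as $0<2p-3<q-2$.
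\end{proof}

\end{document}
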